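\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Dmax}{D(A_{\mathrm{max}})}
\newcommand{\Dmin}{D(A_{\mathrm{min}})}
\newcommand{\Dsmax}{D(A^\ast_{\mathrm{max}})}
\newcommand{\Dsmin}{D(A^\ast_{\mathrm{min}})}
\newcommand{\Cc}{C_{\mathrm{comp}}^\infty(X^\circ)}

\begin{document}

\title[A short proof of Green's formula]
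{A short proof of Green's formula for cone differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witt's Green's formula for elliptic cone differential operators is derived
from Lagrange's identity and the product rule. The boundary form is the
constant term of a finite sum of powers and logarithms, and the nilpotent
operator in the formula is a derivation on such sums. The classical
description of the maximal and minimal domains, which is needed to state the
formula, is proved as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The main result}

Consider a compact smooth manifold $X$ with interior $X^\circ$ and a collar
$[0,1)\times Y$ of its non-empty boundary, with coordinates $(t,y)$. A cone
differential operator of order $\mu$ is a differential operator $A$ of that
order on $X^\circ$ which is given in the collar by
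\begin{equation}\label{op}
  A=t^{-\mu}\sum_{j=0}^\mu a_j(t)(-t\partial_t)^j,\qquad
  a_j\in C^\infty\bigl([0,1);\Diff^{\mu-j}(Y)\bigr).
\end{equation}
It is \emph{elliptic} if it is elliptic on $X^\circ$ and
$\sum_j\sigma^{\mu-j}(a_j)(t,y,\eta)(-i\tau)^j\neq0$ for $(\tau,\eta)\neq0$,
up to and including $t=0$. We assume $\mu\geq1$, since for $\mu=0$ the
quotients defined below are zero.

Take any weight $\delta\in\R$ and put $\gamma:=\dim X/2-\delta$. Let $H$ be the
$L^2$-space of a smooth positive density on $X^\circ$ that equals
$t^{2\gamma-1}\,dt\,dy$ in the collar, where $dy$ is a smooth positive density
on $Y$. The scalar product $(\;,\,)$ of $H$ determines the formal adjoint
$A^\ast$, which is again a cone differential operator and is elliptic if $A$
is. As usual, $\Dmax=\{u\in H\mid Au\in H\}$, and $\Dmin$ is the closure of
$\Cc$ in the graph norm. The \emph{boundary form}
\[
  [u,v]_A:=(Au,v)-(u,A^\ast v),\qquad u\in\Dmax,\ v\in\Dsmax,
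\]
induces a sesquilinear pairing between
\[
  Q_A:=\Dmax/\Dmin\quad\text{and}\quad Q_{A^\ast}:=\Dsmax/\Dsmin .
\]

For elliptic $A$, the space $Q_A$ has finite dimension, and the class of
$u\in\Dmax$ is identified with the \emph{singular part} of $u$ at $t=0$. This
is a finite sum
\begin{equation}\label{sing}
  \sum_{\gamma-\mu<\Re p<\gamma}\ \sum_{k\geq0}\frac{(-1)^k}{k!}\,
  t^{-p}\log^kt\;\phi_{pk}(y),\qquad \phi_{pk}\in C^\infty(Y).
\end{equation}
Replacing each $\phi_{pk}$ by $\phi_{p,k+1}$ defines a nilpotent operator $T$
on $Q_A$, and likewise on $Q_{A^\ast}$. These facts are included in what we
prove, see Section~\ref{domains}. A \emph{Jordan basis} is a linear basis of
the form $T^r\Phi_i$, $1\leq i\leq e$, $0\leq r<m_i$, where
$T^{m_i}\Phi_i=0$.

We give a new proof of the following theorem of \textsc{Witt}
\cite[Theorem~1.1]{Wi}.

\begin{theorem}\label{main}
Suppose that $A$ is elliptic, and let $T^r\Phi_i$, $1\leq i\leq e$,
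$0\leq r<m_i$, be a Jordan basis of $Q_A$. Then $Q_{A^\ast}$ has exactly one
Jordan basis $T^s\Psi_j$, $1\leq j\leq e$, $0\leq s<m_j$, for which
\begin{equation}\label{green}
  [T^r\Phi_i,T^s\Psi_j]_A=
  \begin{cases}
    (-1)^{s+1}&\text{if $i=j$ and $r+s=m_i-1$,}\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}
\end{theorem}

\begin{corollary}[{\cite[Corollary~1.2]{Wi}}]
The Jordan blocks of $T$ on $Q_A$ and on $Q_{A^\ast}$ have the same sizes, the
pairing $[\;,\,]_A$ is non-degenerate, and
\begin{equation}\label{skew}
  [T\Phi,\Psi]_A+[\Phi,T\Psi]_A=0,\qquad \Phi\in Q_A,\ \Psi\in Q_{A^\ast}.
\end{equation}
\end{corollary}

\begin{remark}
We prove \eqref{skew} first, and the theorem then follows by taking a dual
basis. The reason for \eqref{skew} is the following. Integration by parts
exhibits $[\Phi,\Psi]_A$ as the limit, for $t\to0$, of a finite sum of terms
$c\,t^a\log^kt$. Since $T$ is differentiation with respect to $-\log t$ with
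the powers of $t$ held fixed, it obeys the product rule. Hence the left side of
\eqref{skew} is the coefficient of $-\log t$ in that sum. This coefficient is
zero, because the sum has a limit.
\end{remark}

\subsection{Description of the content}

Section~\ref{sec2} sets up finite asymptotic expansions and states how they
describe the domains. Theorem~\ref{main} is proved in Section~\ref{sec3}, and
Section~\ref{sec4} contains an example. The description of the domains is
classical, but we prove it in Appendix~\ref{app}. The only elliptic theory we
quote is the interior estimate and the inversion of a parameter-elliptic family
on the closed manifold $Y$.

We turn to earlier work. The proof in \cite{Wi} passes through proper
asymptotic types, complete characteristic bases, the Laurent expansions of the
inverse of the complete Mellin symbol, and a generalization of Keldysh's
formula. It ends by evaluating a residue formula of \textsc{Gil--Mendoza}
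\cite[Theorem~7.11]{GM}. None of these is used here. In particular, we do not
reprove Theorems~4.1 and~5.1 of \cite{Wi}, which give additional information on
the inverse symbol.

The closest argument we know is due to \textsc{Krainer} \cite[Section~3]{Kr}.
For symmetric operators that are invariant under dilations, he shows that the
generator of the dilations, shifted by a constant, is self-adjoint for the
boundary form, and he obtains a Green's formula by linear algebra. When the
$a_j$ depend on $t$, dilations need not act on $Q_A$, see Section~\ref{sec4}.
We use instead that $T$, the nilpotent part of their generator on finite
expansions, commutes with every power of $t$. This idea comes from ordinary
differential equations with a regular singular point, where $T$ is a multiple
of the logarithm of the unipotent part of the monodromy, and the monodromy
preserves Lagrange's bilinear form. For that form, see
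\textsc{Coddington--Levinson} \cite{CL}; for boundary forms on singular
functions, see also \textsc{Nazarov--Plamenevsky} \cite{NP}. The results and
methods of the appendix go back to \textsc{Kondrat'ev} \cite{Ko},
\textsc{Lesch} \cite[Section~1.3]{Le}, \textsc{Gil--Mendoza}
\cite[Section~3]{GM}, and \textsc{Gil--Krainer--Mendoza}
\cite[Section~6]{GKM}, and no novelty is claimed for them.

\subsection{Notation}\mbox{}

$\bullet$\enspace In the collar we use the variable $x:=-\log t>0$. Then
$-t\partial_t=\partial_x$, and the density is $e^{-2\gamma x}\,dx\,dy$. The
scalar product of $L^2(Y)$ is $(\;,\,)_Y$.

$\bullet$\enspace We fix a smooth function $\omega=\omega(x)$ with $\omega=0$
for $x\leq1$ and $\omega=1$ for $x\geq2$. Products $\omega u$ are extended by
zero, to $X^\circ$ or to $\R\times Y$ as needed.

$\bullet$\enspace For $c\in\R$ and $s\in\{0,\mu\}$, let $W_c^s$ be the space of
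$u\in H^s_{\mathrm{loc}}(X^\circ)$ with $e^{-cx}\omega u\in H^s(\R\times Y)$,
with its natural norm. These spaces increase with $c$ and contain $\Cc$
densely. We have $H=W_\gamma^0$, and $A\colon W_c^\mu\to W_{c+\mu}^0$ is
bounded. The scalar product of $H$ extends to a continuous pairing between
$W^0_{\gamma+\varepsilon}$ and $W^0_{\gamma-\varepsilon}$.

\section{Finite asymptotic expansions}\label{sec2}

\subsection{The operator $T$}

Let $\cE$ be the space of finite sums $F=\sum_pe^{px}f_p(x)$, where $p\in\C$
and $f_p$ is a polynomial with coefficients in $C^\infty(Y)$. The $f_p$ are
determined by $F$, and the $p$ with $f_p\neq0$ are the \emph{exponents} of $F$.
Let $\cE_c$ consist of those $F$ whose exponents all satisfy $\Re p<c$. Then
$\omega\cE_c\subset W_c^\mu$. In the other direction,
\begin{equation}\label{expo}
  F\in\cE,\ \omega F\in W_c^0\quad\Longrightarrow\quad
  \Re p\leq c\ \text{ for all exponents $p$ of $F$.}
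\end{equation}
Indeed, $\int e^{-zx}\omega F\,dx$ is then holomorphic for $\Re z>c$, while its
meromorphic continuation has a pole at every exponent.

On $\cE$, and on sums with scalar coefficients, define
\[
  T\sum_pe^{px}f_p(x):=\sum_pe^{px}f_p'(x).
\]
Since $(-1)^kt^{-p}\log^kt=e^{px}x^k$, this agrees with the rule given after
\eqref{sing}. The operator $T$ creates no new exponents. It commutes with
$\partial_x$, with multiplication by $e^{cx}$, and with $x$-independent
differential operators on $Y$. From
$(e^{px}f,e^{qx}g)_Y=e^{(p+\bar q)x}(f,g)_Y$ we get the product rule
\begin{equation}\label{leibniz}
  T(F,G)_Y=(TF,G)_Y+(F,TG)_Y,\qquad F,G\in\cE.
\end{equation}

Taylor expansion of the $a_j$ at $t=0$ gives, in the collar,
\begin{equation}\label{taylor}
  A=A_\flat+R,\qquad
  A_\flat=\sum_{k=0}^{\mu-1}e^{(\mu-k)x}P_k(\partial_x),\qquad
  R=\sum_{j=0}^\mu r_j(e^{-x})\partial_x^j.
\end{equation}
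Here $P_k(z)=\frac1{k!}\sum_ja_j^{(k)}(0)z^j$ is the $k$th conormal symbol, and
$r_j\in C^\infty([0,1);\Diff^{\mu-j}(Y))$. As
$\partial_x^\ast=2\gamma-\partial_x$, taking formal adjoints preserves the form
of both summands. Thus $(A^\ast)_\flat=(A_\flat)^\ast$, and we write
$A_\flat^\ast$ for this operator. Put
\[
  \cS_A:=\{F\in\cE_\gamma\mid A_\flat F\in\cE_\gamma\}.
\]
Since $R$ maps $W_\gamma^\mu$ into $W_\gamma^0$ near the boundary, and since
$T$ commutes with $A_\flat$,
\[
  \omega\cS_A\subset\Dmax,\qquad T\cS_A\subset\cS_A .
\]

\subsection{The maximal and minimal domains}\label{domains}

The first fact needs no ellipticity.

\begin{lemma}\label{nondeg}
The pairing $[\;,\,]_A\colon Q_A\times Q_{A^\ast}\to\C$ is non-degenerate.
\end{lemma}

\begin{proof}
By the definition of distributional derivatives, $A^\ast_{\mathrm{max}}$ is the
Hilbert space adjoint of the closed operator $A_{\mathrm{min}}$. Hence
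$A_{\mathrm{min}}$ is the adjoint of $A^\ast_{\mathrm{max}}$. So if
$u\in\Dmax$ and $[u,v]_A=0$ for all $v\in\Dsmax$, then $u\in\Dmin$. The same
holds with $A$ and $A^\ast$ interchanged.
\end{proof}

The second is proved in Appendix~\ref{app}.

\begin{proposition}\label{dom}
If $A$ is elliptic, then

\textup{(a)} $\Dmax=\omega\cS_A+\Dmin$ and $\dim Q_A<\infty$;

\textup{(b)} $\Dmin=\Dmax\cap\bigcap_{b>\gamma-\mu}W_b^\mu$.
\end{proposition}

Write $u\in\Dmax$ as $\omega F+u_0$ with $F\in\cS_A$ and $u_0\in\Dmin$. Let
$F^\circ$ be obtained from $F$ by deleting the terms with
$\Re p\leq\gamma-\mu$. By (b) and \eqref{expo}, $F^\circ$ is the only sum of
the form \eqref{sing} such that $u-\omega F^\circ\in W_b^\mu$ for all
$b>\gamma-\mu$. It is the singular part of $u$, and by (b) it vanishes exactly
when $u\in\Dmin$. As $T(F^\circ)=(TF)^\circ$ and $TF\in\cS_A$, the space of
singular parts is invariant under $T$. The resulting nilpotent operator on
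$Q_A$ is
\begin{equation}\label{TQ}
  T\bigl(\omega F+\Dmin\bigr)=\omega\,TF+\Dmin,\qquad F\in\cS_A .
\end{equation}

\section{The boundary sesquilinear form}\label{sec3}

Let $L=\sum_{j=0}^\mu c_j(x)\partial_x^j$, where the $c_j(x)$ are differential
operators on $Y$ that depend smoothly on $x>0$. For smooth $u,v$, put
$w_j:=e^{-2\gamma x}c_j^\ast v$, so that
$e^{-2\gamma x}L^\ast v=\sum_j(-\partial_x)^jw_j$. Lagrange's form is the
following function of $x$:
\[
  B_L(u,v):=\sum_{j=1}^\mu\ \sum_{k+l=j-1}
  \bigl(\partial_x^ku,(-\partial_x)^lw_j\bigr)_Y .
\]
The derivative of the inner sum telescopes to
$(\partial_x^ju,w_j)_Y-(u,(-\partial_x)^jw_j)_Y$. This gives Lagrange's
identity
\begin{equation}\label{lagrange}
  \partial_xB_L(u,v)=e^{-2\gamma x}\bigl\{(Lu,v)_Y-(u,L^\ast v)_Y\bigr\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $B:=B_{A_\flat}$, and let $F\in\cS_A$ and $G\in\cS_{A^\ast}$.

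\textbf{Step 1.}\enspace \emph{The boundary form is a constant term.} Apply
\eqref{lagrange} to $A$, $\omega F$, $\omega G$ and integrate over $x>0$. This
gives $[\omega F,\omega G]_A=\lim_{x\to\infty}B_A(F,G)$. We have $B_A=B+B_R$.
The coefficients of $R$ and all their derivatives are bounded as $x\to\infty$,
and $F,G\in\cE_\gamma$, so $B_R(F,G)\to0$. Therefore
\begin{equation}\label{limit}
  [\omega F,\omega G]_A=\lim_{x\to\infty}B(F,G).
\end{equation}
Now $B(F,G)$ is a finite sum of exponentials times polynomials. The functions
$F$, $G$, $A_\flat F$, $A_\flat^\ast G$ all lie in $\cE_\gamma$. By
\eqref{lagrange} for $A_\flat$, all exponents of $\partial_xB(F,G)$ thus have
negative real part. Integrating and using \eqref{limit}, we find
\begin{equation}\label{const}
  B(F,G)=[\omega F,\omega G]_A+g,
\end{equation}
where all exponents of $g$ have negative real part.

\textbf{Step 2.}\enspace \emph{$T$ is skew-adjoint.} The form $B$ is built from
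$(\;,\,)_Y$ and from operators that commute with $T$. So \eqref{leibniz} and
\eqref{const} give
\[
  B(TF,G)+B(F,TG)=T\bigl(B(F,G)\bigr)=Tg\longrightarrow0
  \qquad\text{as $x\to\infty$.}
\]
Since $TF\in\cS_A$ and $TG\in\cS_{A^\ast}$, formula \eqref{limit} applies to
both terms on the left. Hence
$[\omega TF,\omega G]_A+[\omega F,\omega TG]_A=0$. By
Proposition~\ref{dom}\,(a) and \eqref{TQ}, this is \eqref{skew}.

\textbf{Step 3.}\enspace \emph{The conjugate basis.} By Lemma~\ref{nondeg} and
finite dimensionality, there is for each $j$ exactly one
$\Psi_j\in Q_{A^\ast}$ with
\[
  [T^r\Phi_i,\Psi_j]_A=-\delta_{ij}\,\delta_{r,m_i-1},
  \qquad 1\leq i\leq e,\ 0\leq r<m_i .
\]
These equations are the case $s=0$ of \eqref{green}, which proves uniqueness.
They remain true for $r\geq m_i$, because $T^{m_i}\Phi_i=0$. By \eqref{skew},
for all $r,s\geq0$,
\[
  [T^r\Phi_i,T^s\Psi_j]_A=(-1)^s[T^{r+s}\Phi_i,\Psi_j]_A
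  =(-1)^{s+1}\delta_{ij}\,\delta_{r+s,m_i-1}.
\]
This is \eqref{green}. It shows that the $T^s\Psi_j$ with $0\leq s<m_j$ are, up
to signs and order, the basis dual to the $T^r\Phi_i$. It also shows that
$T^{m_j}\Psi_j$ pairs to zero with all of $Q_A$, and so vanishes. Thus the
$T^s\Psi_j$ form a Jordan basis.
\end{proof}

\begin{remark}
By \eqref{const}, the matrix of the linear system for $\Psi_j$ consists of
constant terms of explicit finite sums. The conjugate basis can therefore be
computed from $P_0,\dots,P_{\mu-1}$.
\end{remark}

\section{An example}\label{sec4}

Consider $A=\partial_t^2+a/t$ at the endpoint $t=0$ of the half-line, with
$a\in\C\setminus\{0\}$ and $\delta=0$. Here $A_\flat=A$,
$A^\ast=\partial_t^2+\bar a/t$, and $B(u,v)=u\bar v'-u'\bar v$, the primes
denoting derivatives in $t$. The functions
\[
  \Phi=1-a\,t\log t,\qquad T\Phi=at
\]
represent a Jordan basis of $Q_A$. The function $t\partial_t\Phi$ is not in the
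maximal domain near $0$, as $A(t\partial_t\Phi)=-a/t+O(\log t)$. So dilations
do not act on $Q_A$, although $T$ does. For $\Psi=\bar a^{-1}-t\log t$ we have
$T\Psi=t$ and
\[
  B(\Phi,\Psi)=B(T\Phi,T\Psi)=0,\qquad
  B(\Phi,T\Psi)=1+at,\qquad B(T\Phi,\Psi)=-1-at .
\]
The constant terms are those of \eqref{green}, so $\Psi,T\Psi$ is the conjugate
basis.

\appendix
\section{Asymptotics in the maximal domain}\label{app}

Here $A$ is elliptic, and we prove Proposition~\ref{dom}. Put
$D_c:=\Dmax\cap W_c^\mu$.

\subsection{Two facts from elliptic theory}\mbox{}

(E1) \emph{We have $\Dmax=D_\gamma$.} Indeed, $e^{-\mu x}A$ is uniformly
elliptic for $x\geq1/2$, and its coefficients are bounded with all derivatives.
So interior regularity and the interior $H^\mu$-estimate hold on
$[k,k+1]\times Y$, $k\geq1$, with a constant independent of $k$. Multiply these
estimates by $e^{-\gamma k}$, square, and sum.

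(E2) \emph{For every $s\geq0$, the family
$P_0(z)\colon H^{s+\mu}(Y)\to H^s(Y)$ has a meromorphic inverse on $\C$, with
finitely many poles in each vertical strip. The coefficients of the principal
parts have finite-dimensional range in $C^\infty(Y)$. In each vertical strip,
for large $|\Im z|$,}
\begin{equation}\label{param}
  \sum_{j=0}^\mu|z|^j\,\|P_0(z)^{-1}\phi\|_{H^{\mu-j}(Y)}
  \leq C\|\phi\|_{L^2(Y)} .
\end{equation}
This holds because $P_0(z)$ is elliptic with parameter $\Im z$, by the
ellipticity of $A$ at $t=0$. See \cite{AV} or \cite[\S9]{Sh} for invertibility
and \eqref{param}, and \cite{GS} for the analytic Fredholm theorem.

\subsection{Formal solutions}

Let $N_p$ be the space of all $\Res_{z=p}e^{zx}P_0(z)^{-1}h(z)$, where $h$ is
holomorphic near $p$ with values in $L^2(Y)$. By (E2), $N_p$ is a
finite-dimensional subspace of $\cE$ involving only the exponent $p$. It is
annihilated by $P_0(\partial_x)$, and it is zero unless $p$ is a pole of
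$P_0^{-1}$.

\begin{lemma}\label{frob}
If $\Re p<\gamma$ and $F_0\in N_p$, there is an $F\in\cS_A$ such that the
exponents of $F-F_0$ lie in $\{p-1,p-2,\dots\}$.
\end{lemma}

\begin{proof}
An element $G\in\cE$ with the single exponent $q$ can be written as
$\Res_{z=q}e^{zx}h(z)$, where $h$ is a polynomial in $(z-q)^{-1}$ with
coefficients in $C^\infty(Y)$. Then $\Res_{z=q}e^{zx}P_0(z)^{-1}h(z)$ lies in
$\cE$, involves only the exponent $q$, and is mapped to $G$ by
$P_0(\partial_x)$. So we can successively solve
\[
  P_0(\partial_x)F_j=-\sum_{k=1}^je^{-kx}P_k(\partial_x)F_{j-k},
  \qquad 1\leq j<\mu,
\]
with $F_j$ involving only the exponent $p-j$. Put $F:=F_0+\dots+F_{\mu-1}$. In
$A_\flat F=\sum_{j,k}e^{(\mu-k)x}P_k(\partial_x)F_j$ the terms with $j+k<\mu$
cancel. The others have exponents in $\{p,p-1,\dots\}$. Hence $F\in\cS_A$.
\end{proof}

\subsection{Improving the weight}

\begin{lemma}\label{peel}
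Let $c\leq\gamma$ and $a:=\max\{\gamma-\mu,c-1\}<b<c$. Then
$D_c\subset\omega V+D_b$ for a finite-dimensional space $V\subset\cS_A$. If
$P_0^{-1}$ has no pole with $b\leq\Re p<c$, one can take $V=0$.
\end{lemma}

\begin{proof}
After decreasing $b$ slightly, which adds no pole to the strip, we may assume
that no pole lies on $\Re z=b$. Apply Lemma~\ref{frob} to a basis of each $N_p$
with $b<\Re p<c$, and let $V$ be the span of the resulting functions.

Let $u\in D_c$ and $w:=\omega u$. The coefficients of
$e^{-\mu x}A-P_0(\partial_x)$ are $O(e^{-x})$, so
\[
  f:=P_0(\partial_x)w=e^{-\mu x}Aw-\bigl(e^{-\mu x}A-P_0(\partial_x)\bigr)w
  \in W_{\gamma-\mu}^0+W_{c-1}^0=W_a^0 .
\]
Hence $\hat f(z):=\int e^{-zx}f\,dx$ is holomorphic for $\Re z>a$. On
$\Re z\geq b$ it is bounded, and it is square integrable on vertical lines
there. For $\Re z>c$ we have $P_0(z)\hat w(z)=\hat f(z)$ and, by the
Cauchy--Schwarz inequality, $\|\hat w(z)\|_{L^2(Y)}\leq C(\Re z-c)^{-1/2}$.
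Thus $P_0^{-1}\hat f$ has no pole with $\Re z\geq c$.

In the inversion formula for $w$, move the line of integration from
$\Re z=c+1$ to $\Re z=b$. The horizontal segments contribute nothing in the
limit, since $\|P_0(z)^{-1}\hat f(z)\|_{L^2(Y)}=O(|z|^{-\mu})$ by
\eqref{param}. We obtain
\[
  w=F_0+r,\qquad F_0\in\sum_{b<\Re p<c}N_p,\qquad
  r=\frac1{2\pi i}\int_{\Re z=b}e^{zx}P_0(z)^{-1}\hat f(z)\,dz .
\]
By \eqref{param} and Plancherel's theorem, $e^{-bx}r\in H^\mu(\R\times Y)$. By
the choice of $V$, there is an $F\in V$ with
$F-F_0\in\cE_{c-1}\subset\cE_b$. Then $u-\omega F\in\Dmax$ and
\[
  u-\omega F=(1-\omega^2)u+\omega r-\omega(F-F_0)\in W_b^\mu .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dom}]
Let $\gamma-\mu<b<\gamma$. By (E1) and finitely many applications of
Lemma~\ref{peel},
\begin{equation}\label{split}
  \Dmax=\omega V_b+D_b,\qquad V_b\subset\cS_A,\quad\dim V_b<\infty .
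\end{equation}
The space $D_b$ is complete in the norm $\|u\|_{W_b^\mu}+\|Au\|_H$, and it
embeds continuously in $\Dmax$ with finite codimension. A bounded operator
between Banach spaces whose range has finite codimension has closed range. So
$D_b$ is closed in $\Dmax$. It contains $\Cc$, and therefore $\Dmin\subset D_b$.

Next, choose $0<\varepsilon<1$ such that the inverse of the leading conormal
symbol of $A^\ast$ has no pole with $\gamma-\varepsilon\leq\Re p<\gamma$. Then
(E1) and Lemma~\ref{peel}, applied to $A^\ast$, give
$\Dsmax\subset W^0_{\gamma-\varepsilon}$. Take $b=\gamma-\mu+\varepsilon$ and
$u\in D_b$, and choose $u_k\in\Cc$ with $u_k\to u$ in $W_b^\mu$. Then
$u_k\to u$ in $H$ and $Au_k\to Au$ in $W^0_{\gamma+\varepsilon}$. For every
$v\in\Dsmax$,
\[
  (Au,v)=\lim_k\,(Au_k,v)=\lim_k\,(u_k,A^\ast v)=(u,A^\ast v).
\]
By Lemma~\ref{nondeg}, $u\in\Dmin$. Thus $D_{\gamma-\mu+\varepsilon}=\Dmin$.
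With \eqref{split} this gives (a), and with the previous paragraph it gives
(b).
\end{proof}

\end{document}
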